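\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hmarginratio=1:1,top=32mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
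\newcommand{\GL}{{\rm GL}}

\begin{document}

\title{\scshape Finite gluing groups are universal for resolution of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the modular invariant rings of finite gluing groups contain the whole problem of resolution of singularities in characteristic $p$. The groups we use are elementary abelian $p$-groups $\M$ acting linearly on a vector space $V$ and trivially on $V/V^{\M}$. We prove that log resolution holds for all projective varieties if and only if every quotient $V/\M$ has a log resolution compatible with translations, and we prove the corresponding statement for varieties with an action of a finite group. For every projective variety $X$, we construct a quotient $V/\M$ such that every log resolution, equivariant or not, has a stratum stably birational to $X$. We also classify the translation-equivariant resolutions of $V/\M$ in terms of an explicit determinantal ideal.
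\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask how complicated a modular ring of invariants can be, and we answer the question using the gluing groups of Huang \cite{Huang} and of Chen, Shank and Wehlau \cite{CSW}. A gluing group is built around a finite additive group $\M\subset\Hom_{\F}(W_2,W_1)$ acting on $V=W_1\oplus W_2$. Most of the calculations in \cite{CSW} begin with a group $\M$ for which $\F[V]^{\M}$ is a polynomial algebra. We allow $\M$ to be arbitrary, and find that the quotients $V/\M$ are universal in the following three senses.
\begin{itemize}
\item Log resolution holds for all projective varieties over $\F$ if and only if every $V/\M$ has a log resolution to which the translations by $W_1$ lift. The equivalence remains true in the presence of a finite group action, tame or wild (Theorem~\ref{equiv_thm}).
\item If every $V/\M$ has a resolution to which the translations by $W_1$ and the scalars lift, with no normal crossings condition, then every projective variety has a resolution (Theorem~\ref{weak_thm}).
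\item For each projective variety $X$ there is a group $\M$, acting freely outside $V^{\M}$, such that \emph{every} log resolution of $V/\M$ has a stratum stably birational to $X$. If the ideal of the singular locus becomes invertible on the resolution, then the generic fibre of this stratum resolves $X$ over a purely transcendental extension of $\F$ (Theorem~\ref{strata_thm}).
\end{itemize}
The main tool is an ideal of $\F[W_2]$, generated by the maximal minors of a Moore matrix, which controls the translation-equivariant resolutions of $V/\M$ (Theorem~\ref{class_thm}).

Non-modular quotient singularities can always be resolved; see \cite{BR} and \cite{Buo}. For modular linear quotients by a group of order $p$ see Fan and Li \cite{FL}, and for the group scheme $\alpha_p$ see Posva, R\"osler and Yasuda \cite{PRY}. Wood and Yasuda \cite{WY} proposed modular linear quotients as test cases for resolution, and Yasuda \cite[\S 9]{Yas} suggested non-linear actions as a place to look for pathologies. Our results show that the linear actions are already a complete set of test cases. The closest earlier reduction is due to de Jong \cite[\S 7]{dJ96}, who resolved an arbitrary variety up to quotient singularities and a purely inseparable extension of its function field. His actions are non-linear in general, whereas ours are linear and Theorems~\ref{equiv_thm} and~\ref{weak_thm} need no field extension. Our results are in the spirit of the universality theorems of Lafforgue \cite{Laf} and Vakil \cite{Vak} for moduli spaces.

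Resolution is established in dimension at most three \cite{CP}. A proof in large characteristic has very recently been sketched in \cite{JS}, which also reports an anonymous formal proof of resolution in every characteristic; for other announcements see \cite{Hu} and \cite{Tian}. We use none of these announcements. We prove the existence of a resolution for every $\M$ only when $\dim(W_2)\le 4$ (Corollary~\ref{four_cor}). Theorems~\ref{class_thm} and~\ref{strata_thm} describe the resolutions of $V/\M$ however they are produced.

Throughout, $\F$ is an algebraically closed field of characteristic $p>0$, varieties are irreducible, and $V/\M:=\Spec\F[V]^{\M}$. A \emph{resolution} of a variety $X$ is a projective birational morphism $Y\to X$ with $Y$ smooth. Its \emph{exceptional locus} is the closed subset of $Y$ on which it is not a local isomorphism; when $X$ is smooth, this locus has pure codimension one. An \emph{snc divisor} is a reduced divisor whose components are smooth and meet transversally, and its \emph{strata} are the irreducible components of the intersections of its components. For a non-zero ideal sheaf $\I$ on $X$, a \emph{log resolution} of $(X,\I)$ is a resolution such that $\I\OO_Y$ is invertible and some snc divisor contains both the exceptional locus and the zeros of $\I\OO_Y$. A log resolution of $X$ is a log resolution of $(X,\OO_X)$. We do not require a resolution to be an isomorphism over the smooth locus. A resolution is \emph{equivariant} for a group acting on $X$ if the action lifts to $Y$. We often use the fact that, on a variety, the factors of an invertible product of ideals are invertible. General references are \cite{CW} for modular invariant theory and \cite{Kol} for resolution.

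Section~\ref{moore_sec} introduces the Moore ideal and proves a smoothness criterion. Section~\ref{res_sec} classifies the equivariant resolutions. In Section~\ref{ideal_sec} we attach a gluing to any ideal sheaf on projective space, and in Section~\ref{red_sec} we use it to prove the two reduction theorems. Section~\ref{strata_sec} treats log resolutions which need not be equivariant.

\section{The Moore Ideal}\label{moore_sec}

Let $W_1$ and $W_2$ be finite dimensional vector spaces over $\F$ and let $\M$ be a subgroup of $\Hom_{\F}(W_2,W_1)$ of order $p^r$. The group $\M$ acts on $V=W_1\oplus W_2$ by $\varphi\cdot(v_1\oplus v_2)=(v_1+\varphi(v_2))\oplus v_2$. In the language of \cite[\S 2]{CSW}, this is the gluing of two trivial groups through $\M$. We write $y_1,\ldots,y_m$ for a basis of $W_1^*$ and $x_0,\ldots,x_n$ for a basis of $W_2^*$. Thus $\M$ is a subgroup of $\F[W_2]^m$ which acts on $\F[W_2][y_1,\ldots,y_m]$ by translation.

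We need to vary the coefficient ring. Let $A$ be any integral domain of characteristic $p$ and let $\M$ be a subgroup of $A^m$ of order $p^r$, acting by translation on $A[y]:=A[y_1,\ldots,y_m]$. Each $y_i^{p^j}$ restricts to an additive function from $\M$ to $A$. Let $P$ denote the $A$-module generated by these functions.

Choose an $\F_p$-basis for $\M$ and let $\Phi$ be the $m\times r$ matrix having this basis as its columns. Write $\Phi^{(q)}$ for the result of raising each entry to the power $q$. The basis identifies $P$ with the submodule of $A^r$ generated by the rows of $\Phi,\Phi^{(p)},\Phi^{(p^2)},\ldots$. Since $\prod_{\varphi\in\M}(T-y_i(\varphi))$ is a monic additive polynomial in $T$ of degree $p^r$, the first $r$ of these matrices suffice.

\begin{defn}
The {\bf Moore ideal} $\fa_{\M}\subseteq A$ is the ideal generated by the $r\times r$ minors of the $mr\times r$ matrix formed by stacking $\Phi,\Phi^{(p)},\ldots,\Phi^{(p^{r-1})}$.
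\end{defn}

The Moore ideal is the image of $\bigwedge^rP$ in $\bigwedge^rA^r=A$. It does not depend on the choice of bases, and its formation commutes with enlarging $A$. For a direct sum $\M\oplus\M'\subset A^m\oplus A^{m'}$ the matrices are block diagonal, so
\begin{equation}\label{sum_eq}
\fa_{\M\oplus\M'}=\fa_{\M}\,\fa_{\M'}.
\end{equation}

We will use the following observation twice.
\begin{itemize}
\item[$(*)$] If a commutative algebra over a field of characteristic $p$ is generated by a subspace of dimension $s$ which is closed under $p^{th}$ powers, then the algebra has dimension at most $p^s$.
\end{itemize}
Over the field of fractions of $A$, the $y_i$ generate the algebra of all functions on $\M$, which has dimension $p^r$. By $(*)$, the module $P$ has rank $r$, and so $\fa_{\M}\neq0$.

The next lemma is an explicit form of the standard description of finite flat subgroups of a vector group by modules with a Frobenius operator; compare with \cite[\S 2]{dJ93}.

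\begin{lem}\label{local_lem}
Suppose $A$ is local and $\fa_{\M}$ is principal. Then $A[y]^{\M}$ is a polynomial algebra $A[w_1,\ldots,w_m]$, and
$\det(\partial w_i/\partial y_l)=\pm\alpha^{p-1}$ for a generator $\alpha$ of $\fa_{\M}$.
\end{lem}

\begin{proof}
Since $A$ is local, one of the minors generates $\fa_{\M}$. By Cramer's rule the corresponding rows generate $P$, so $P$ is free of rank $r$.

Let $\fm$ be the maximal ideal of $A$. Raising to the $p^{th}$ power is a semilinear operator on $P/\fm P$. Take $r_1$ maximal such that the $y_1^{p^j}$ with $j<r_1$ are linearly independent in $P/\fm P$. Their span is stable under the operator, so we can pass to the quotient and repeat with $y_2$, and so on. By Nakayama's lemma we obtain integers $r_i\ge0$ such that the $e_{ij}:=y_i^{p^j}$, for $0\le j<r_i$, restrict to a basis for $P$. Hence there are elements $c_{i,lj}\in A$ for which
$$w_i:=y_i^{p^{r_i}}-\sum_{l,j}c_{i,lj}\,e_{lj}$$
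vanishes on $\M$. Being additive, $w_i$ is invariant.

The $e_{ij}$ generate $A[y]$ as an algebra over $A[w]$, and each $e_{ij}^p$ is an $A$-linear combination of the $e$'s and the $w$'s. Therefore $A[y]$ is spanned over $A[w]$ by the $p^r$ monomials in the $e_{ij}$ with exponents less than $p$. The field of fractions of $A[y]$ has degree $p^r$ over its subfield of invariants. It follows that this subfield is the field of fractions of $A[w]$, that the $w_i$ are algebraically independent, and that the monomials form a basis. As one of the monomials is $1$, we get $A[y]^{\M}=A[w]$.

Let $\Psi$ be the $r\times r$ matrix whose rows are the $e_{ij}\in A^r$, and put $\alpha:=\det\Psi$. Define $T$ by $\Psi^{(p)}=T\Psi$, so that $\det T=\alpha^{p-1}$. The row of $T$ indexed by $(i,j)$ is the unit vector in position $(i,j+1)$ when $j<r_i-1$, and consists of the coefficients $c_{i,\ast}$ when $j=r_i-1$. Thus $\det T=\pm\det(c_{i,l0})$, where $i$ and $l$ run over the indices with $r_i,r_l>0$. The Jacobian matrix is block triangular. One diagonal block is $(-c_{i,l0})$ and the other, coming from the indices with $r_i=0$, is an identity matrix.
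\end{proof}

We return to $\M\subset\Hom_{\F}(W_2,W_1)$, so that $\fa_{\M}$ is a homogeneous ideal of $\F[W_2]$. Given a birational morphism $B\to W_2$, the group $\M$ acts on $W_1\times B$ by translation in the first factor. Define
$$Y_B:=(W_1\times B)/\M .$$

\begin{thm}\label{smooth_thm}
The variety $Y_B$ is smooth if and only if $B$ is smooth and $\fa_{\M}\OO_B$ is invertible. In this case, $Y_B\to B$ is locally a product with fibre $\A^m$.
\end{thm}

\begin{proof}
Suppose $\fa_{\M}\OO_B$ is invertible. Invariants are finitely generated and commute with localisation, so Lemma~\ref{local_lem} shows that $Y_B\to B$ is locally a product with fibre $\A^m$. Thus $Y_B$ is smooth if $B$ is.

Conversely, suppose $Y_B$ is smooth. The inclusion of $\{0\}\times B$ gives a section of $Y_B\to B$. The infinitesimal lifting property passes to retracts, so $B$ is smooth. The quotient map $W_1\times B\to Y_B$ is now a finite surjection between smooth varieties. It is therefore flat, of degree $p^r$.

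Let $A$ be a local ring of $B$, with maximal ideal $\fm$. Let $C$ be the quotient of $A[y]$ by the ideal generated by the invariants which vanish at $y=0$. This is the base change of the quotient map along the section, so $C$ is a free $A$-module of rank $p^r$. Evaluation at the points of $\M$ gives a map from $C$ to the algebra of $A$-valued functions on $\M$. Over the field of fractions this map is surjective, hence bijective. Therefore it is injective, and we may identify $P$ with the submodule of $C$ generated by the $y_i^{p^j}$.

By $(*)$, the image of $P$ in $C/\fm C$ has dimension at least $r$. Thus $P$ contains a free direct summand $P_0$ of $C$ of rank $r$. Since $P$ has rank $r$, the quotient $P/P_0$ is a torsion submodule of the free module $C/P_0$. Hence $P=P_0$ and $\fa_{\M}A$ is principal.
\end{proof}

\section{Equivariant Resolutions}\label{res_sec}

The additive group $W_1\subseteq V^{\M}$ acts on $V$ by translation. This action commutes with $\M$ and so descends to $V/\M$. The same is true of the action of $\Gm$ by scalars. Any resolution procedure which commutes with smooth morphisms, as the usual procedures in characteristic zero do, is equivariant for both.

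\begin{thm}\label{class_thm}
The $W_1$-equivariant resolutions of $V/\M$ are precisely the morphisms $Y_B\to V/\M$, where $B\to W_2$ is a resolution such that $\fa_{\M}\OO_B$ is invertible. Furthermore,
\begin{itemize}
\item[(i)] $Y_B\to V/\M$ is a log resolution if and only if the exceptional locus of $B\to W_2$ is an snc divisor;
\item[(ii)] if $G$ is a closed subgroup of $\GL(W_1)\times\GL(W_2)$ which normalises $\M$, then $Y_B\to V/\M$ is $G$-equivariant if and only if $B\to W_2$ is $G$-equivariant.
\end{itemize}
\end{thm}

\begin{proof}
Given $B$ as in the statement, $Y_B$ is smooth by Theorem~\ref{smooth_thm}. It is quasi-projective, and it is proper and birational over the affine variety $V/\M$. Hence it is a resolution, and $W_1$ acts on it.

Now let $Y\to V/\M$ be any $W_1$-equivariant resolution, and let $\widetilde Y$ be the normalisation of $Y$ in $\F(V)$. Then $Y=\widetilde Y/\M$ and $\widetilde Y\to V$ is projective and birational. Since $W_1\times\widetilde Y$ is normal, the action of $W_1$ lifts to $\widetilde Y$. The composite $\widetilde Y\to V\to W_1$ is equivariant, and $W_1$ acts simply transitively on the target. Therefore $\widetilde Y\cong W_1\times B$, where $B$ is the fibre over $0$. It follows that $B$ is a variety, projective and birational over $W_2$. The action of $\M$ on $W_1\times B$ is by translation, because this is so on a dense open set. Thus $Y=Y_B$, and Theorem~\ref{smooth_thm} shows that $B$ is smooth and $\fa_{\M}\OO_B$ is invertible.

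Both $V/\M$ and $W_2$ are normal. By Zariski's main theorem, each exceptional locus is the set of points which are not isolated in their fibres. Hence the exceptional locus in $Y_B$ is the preimage of the exceptional locus in $B$. The latter is a divisor and $Y_B\to B$ is locally a product, which gives (i).

An action of $G$ on $Y_B$ lifts to the normalisation $W_1\times B$, where it preserves $\{0\}\times B$. Conversely, an action on $B$ gives a diagonal action on $W_1\times B$ which normalises $\M$. This proves (ii).
\end{proof}

For the rest of the paper, $L\to W_2$ is the blow-up of the origin and $\PP^n=\PP(W_2)$ is the space of lines in $W_2$. Thus $L$ is a line bundle over $\PP^n$, and its zero section $E\cong\PP^n$ is the exceptional divisor. We write $\I_E$ for the ideal of $E$. On the chart lying over $x_0\ne0$ we use the coordinates $t=x_0$ and $u_i=x_i/x_0$.

\begin{exam}\label{id_exam}
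Take $W_1=W_2$, with $n\ge1$, and let $\M_0$ be the group generated by the identity map. Then $V$ is the sum of $n+1$ copies of the two dimensional indecomposable representation of $C_p$, and $\fa_{\M_0}=(x_0,\ldots,x_n)$. Thus $Y_L$ is a resolution, and every $W_1$-equivariant resolution factors through it. By Lemma~\ref{local_lem}, the form $dx\wedge dy$ has order $n-(p-1)$ along the exceptional divisor of $Y_L$. The resolution is therefore crepant when there are $p$ copies, in agreement with \cite{FL}.
\end{exam}

\begin{coro}\label{four_cor}
If $\dim(W_2)\le4$, then $V/\M$ has a $W_1$-equivariant log resolution, for every $W_1$ and every $\M$.
\end{coro}

\begin{proof}
The minors generating $\fa_{\M}$ are homogeneous. Let $H\subset\PP^n$ be the union of the hypersurfaces defined by the non-zero minors. Since $n\le3$, embedded resolution gives a sequence $\PP'\to\PP^n$ of blow-ups in smooth centres lying over $H$ such that the preimage of $H$ is an snc divisor; for $n=3$ see \cite[Theorem~1.2]{Cut}. On the pull-back $L'$ of $L$ to $\PP'$, the zero section and the preimage of $H$ form an snc divisor. It contains the zeros of each non-zero minor and the exceptional locus of $L'\to W_2$. A finite sum of ideals of divisors supported on an snc divisor can be made invertible by repeatedly blowing up strata \cite{Gow}, and these blow-ups preserve the snc condition. Now apply Theorem~\ref{class_thm}.
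\end{proof}

\section{The Gluing Associated to an Ideal}\label{ideal_sec}

In this section $n\ge1$ and $\J$ is a non-zero ideal sheaf on $\PP^n$. Since $\F$ is infinite, we can choose the coordinates so that no point of the finite set $\PP^n(\F_p)$ is a zero of $\J$. Choose forms $f_1,\ldots,f_s$ of a common degree $d+1\ge2$ which generate $\J$. Write
$$f_l=\sum_{\alpha}\ell_{l\alpha}\,x^{\alpha},$$
where $x^\alpha$ runs over the monomials of degree $d$ and each $\ell_{l\alpha}$ is a linear form. Let $r$ be the number of these monomials and let $\{e_\alpha\}$ be the standard basis for row vectors of length $r$. Define $\Phi$ to be the matrix with rows
\begin{align}
&x_ie_\alpha-x_je_\beta&&\text{whenever } x_ix^\alpha=x_jx^\beta,\label{row1}\\
&\textstyle\sum_\alpha\ell_{l\alpha}\,e_\alpha&&\text{for } l=1,\ldots,s.\label{row2}
\end{align}
If $\Phi$ has $m$ rows, then its columns are linear maps from $W_2$ to $\F^m$. Let $\M(\J)$ be their $\F_p$-span. A constant column vector annihilated by the rows \eqref{row1} is zero, as we see by taking $i\neq j$. Hence the columns form a basis for $\M(\J)$.

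\begin{prop}\label{ideal_prop}
The Moore ideal of $\M(\J)$ satisfies
$$\fa_{\M(\J)}\OO_L=\I_E^{\,r}\cdot\left(\J\OO_L+\I_E^{\,p-1}\right).$$
\end{prop}

\begin{proof}
By symmetry it is enough to work on the chart with coordinate ring $A=\F[t,u_1,\ldots,u_n]$. Put $u_0=1$ and define $\epsilon:A^r\to A$ by $\epsilon(e_\alpha)=u^\alpha$. Write $e_0$ for the basis vector indexed by $x_0^d$.

Every entry of $\Phi$ is divisible by $t$, so $P':=t^{-1}P$ is a submodule of $A^r$. After division by $t$, the rows \eqref{row1} lie in $\ker(\epsilon)$. Those with $j=0$ show, by induction on the degree of $u^\beta$, that $e_\beta\equiv u^\beta e_0$ modulo these rows. They therefore generate $\ker(\epsilon)$, which is a free complement to $Ae_0$. Hence $P'=\ker(\epsilon)\oplus\epsilon(P')e_0$ and
$$\fa_{\M(\J)}A=t^r\epsilon(P').$$

The rows \eqref{row2} contribute the generators $f_l(1,u)$ of $\J A$ to $\epsilon(P')$. The rows of $\Phi^{(p^j)}$ with $j\ge1$ contribute multiples of $t^{p-1}$. Among the rows of $\Phi^{(p)}$ is $x_i^pe_0-x_0^pe_\beta$ with $x^\beta=x_0^{d-1}x_i$, which contributes $t^{p-1}(u_i^p-u_i)$. Thus
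$$\J A+t^{p-1}(u_1^p-u_1,\ldots,u_n^p-u_n)\subseteq\epsilon(P')\subseteq\J A+t^{p-1}A.$$
By our choice of coordinates, $\J A$ and the $u_i^p-u_i$ together generate the unit ideal. Therefore $t^{p-1}\in\epsilon(P')$, as required.
\end{proof}

Suppose a finite group $G$ acts linearly on $W_1$ and $W_2$, and that $\M$ is stable under $\varphi\mapsto g\varphi g^{-1}$. This is the setting of a \emph{diagonal gluing} \cite[\S 8]{CSW}. In this case $W_1\rtimes G$ acts on $V/\M$.

\begin{coro}\label{ideal_cor}
Suppose a finite group $G$ acts linearly on $W_2$ and preserves $\J$. There is a representation $W_1$ of $G$ and a finite $G$-stable subgroup $\M\subset\Hom_{\F}(W_2,W_1)$ with the following property: every resolution $B\to W_2$ for which $\fa_{\M}\OO_B$ is invertible factors through $L$, and makes the ideal $\fb:=\J\OO_L+\I_E^{\,p-1}$ invertible.
\end{coro}

\begin{proof}
Take $W_1:=W_2\oplus\bigoplus_{g\in G}\F^m$, with $G$ permuting the copies of $\F^m$, and
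$$\M:=\M_0\oplus\bigoplus_{g\in G}\M(\J)\,g^{-1},$$
where $\M_0$ is the group of Example~\ref{id_exam}. Then $\M$ is $G$-stable. By Equation~\eqref{sum_eq}, both $(x_0,\ldots,x_n)$ and $\fa_{\M(\J)}$ are factors of $\fa_{\M}$, so both become invertible on $B$. The first gives the morphism $B\to L$, and then Proposition~\ref{ideal_prop} applies.
\end{proof}

The same matrices give a quick proof of a well-known fact, usually attributed to Valiant \cite{Val}, which we need in Section~\ref{strata_sec}.

\begin{lem}\label{det_lem}
For every form $f$ of positive degree, there is a square matrix of linear forms whose determinant is $\pm x_0^af$ for some $a\ge0$.
\end{lem}

\begin{proof}
Let $d+1$ be the degree of $f$; the case $d=0$ is clear. For each monomial $x^\beta\ne x_0^d$ of degree $d$, keep one row $x_ie_\alpha-x_0e_\beta$ of type \eqref{row1} with $i>0$. Adjoin the row \eqref{row2} for $f$. When $x_0=1$, the first $r-1$ rows together with $e_0$ form, in a suitable order, a triangular matrix with diagonal entries $\pm1$. The last row is congruent to $f(1,u)e_0$ modulo the others. The determinant is therefore a form of degree $r\ge d+1$ which specialises to $\pm f(1,u)$.
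\end{proof}

\section{Reduction to Linear Quotients}\label{red_sec}

\begin{thm}\label{equiv_thm}
For a finite group $G$, the following are equivalent.
\begin{itemize}
\item[(i)] For every projective variety $X$ over $\F$ with an action of $G$, and every non-zero $G$-stable ideal sheaf $\I$, the pair $(X,\I)$ has a $G$-equivariant log resolution.
\item[(ii)] For all representations $W_1$ and $W_2$ of $G$, and every finite $G$-stable subgroup $\M\subset\Hom_{\F}(W_2,W_1)$, the quotient $V/\M$ has a $(W_1\rtimes G)$-equivariant log resolution.
\end{itemize}
In particular, log resolution holds for all pairs $(X,\I)$ with $X$ projective if and only if every $V/\M$ has a $W_1$-equivariant log resolution.
\end{thm}

The proof follows the next lemma, which reduces (i) to projective spaces.

\begin{lem}\label{proj_lem}
If statement (i) holds whenever $X=\PP(W)$ for a representation $W$ of $G$, then it holds in general.
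\end{lem}

\begin{proof}
Let $\overline G$ be the image of $G$ in the automorphism group of $X$. Embed $X$ equivariantly in $\PP:=\PP(W)$, with codimension $c$, where $W$ is a representation of $\overline G$. The map $\PP\to\PP/\overline G$ is \'etale at the generic point of $X$. Hence $\OO_{\PP,X}$ has a regular system of parameters consisting of invariants. These define $G$-stable prime divisors $D_1,\ldots,D_c$ which meet transversally at the generic point of $X$.

Let $T$ be the closed set on which $D_1+\cdots+D_c$ fails to be snc, and let $\J\subseteq\OO_{\PP}$ be the preimage of $\I$. Take an equivariant log resolution $\pi:\PP'\to\PP$ of the product of $\J$ and the ideals of $T,D_1,\ldots,D_c$. Let $\Delta$ be the snc divisor formed by the exceptional locus and the zeros of this product.

Let $X_j$ be the component of $D_1\cap\cdots\cap D_j$ containing $X$, with $X_0=\PP$. Starting from $X_0'=\PP'$, we construct smooth $G$-stable subvarieties $X_j'$ which map birationally to $X_j$. The variety $X_{j-1}$ is smooth at the generic point of its divisor $X_j$, so $X'_{j-1}\to X_{j-1}$ is an isomorphism over that point. Let $X'_j\subset X'_{j-1}$ be the strict transform of $X_j$. It lies in $\pi^{-1}(D_j)$, which is a union of components of $\Delta$ not containing $X'_{j-1}$. By induction, $X'_j$ is a stratum of $\Delta$ of codimension $j$.

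Thus $X':=X'_c\to X$ is an equivariant resolution. The components of $\Delta$ which do not contain $X'$ cut out an snc divisor $\Delta'$ on $X'$. The ideal $\I\OO_{X'}=\J\OO_{X'}$ is invertible and its zeros lie in $\Delta'$.

It remains to show that $X'\to X$ is a local isomorphism at each closed point $\xi\notin\Delta'$. Exactly $c$ components of $\Delta$ pass through $\xi$. Their local equations $z_1,\ldots,z_c$ all vanish on $X'$, and so $\pi(\xi)\notin T$. Choose local parameters $\tau_1,\ldots,\tau_c,v_1,\ldots,v_d$ at $\pi(\xi)$, with $\tau_j$ an equation for $D_j$. The pull-back of
$$\dlog\tau_1\wedge\cdots\wedge\dlog\tau_c\wedge dv_1\wedge\cdots\wedge dv_d$$
is a local section of $\omega_{\PP'}(\Delta)$ with no zeros outside $\Delta$. Near $\xi$, it is therefore a generator multiplied by a monomial in the $z_j$. Its iterated residue along $X'_1\supset\cdots\supset X'_c$ can be computed at the generic points, and is the non-zero form $\pm\pi^*(dv_1\wedge\cdots\wedge dv_d)|_{X'}$. Hence the monomial is $1$, and this form generates $\omega_{X'}$ at $\xi$. The birational morphism $X'\to X$ is thus \'etale at $\xi$, and so is a local isomorphism.
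\end{proof}

\begin{proof}[Proof of Theorem~\ref{equiv_thm}]
Assume (i). The ideal $\fa_{\M}$ is $G$-stable and extends to a $G$-stable ideal sheaf on $\PP(W_2\oplus\F)$. Take an equivariant log resolution, let $B$ be the part lying over $W_2$, and apply Theorem~\ref{class_thm}.

Assume (ii). By Lemma~\ref{proj_lem}, it is enough to treat a non-zero $G$-stable ideal sheaf $\J$ on $\PP^n=\PP(W_2)$, with $n\ge1$. Take $\M$ as in Corollary~\ref{ideal_cor}. Theorem~\ref{class_thm} gives a $G$-equivariant resolution $B\to W_2$ whose exceptional locus $\Delta$ is an snc divisor and for which $\fa_{\M}\OO_B$ is invertible. Hence $B\to W_2$ factors through $L$, and $\fb\OO_B$ is invertible.

The strict transform $E'\subset B$ of $E$ is a $G$-stable component of $\Delta$. Thus $E'\to E=\PP^n$ is an equivariant resolution, and $\Delta':=(\Delta-E')|_{E'}$ is an snc divisor on $E'$. The exceptional locus of $B\to L$ is a divisor which lies in $\Delta$ and does not contain $E'$. Therefore $E'\to E$ is a local isomorphism outside $\Delta'$.

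The zeros of $\fb\OO_B$ form a divisor which lies over the origin of $W_2$ and, since $\J\neq0$, does not contain $E'$. This divisor is supported on $\Delta-E'$. Since $\I_E$ vanishes on $E'$, we have $\J\OO_{E'}=\fb\OO_{E'}$. This ideal is invertible and its zeros lie in $\Delta'$, so $E'\to\PP^n$ is a log resolution of $(\PP^n,\J)$.
\end{proof}

Without the normal crossings condition, the exceptional divisors of $B\to W_2$ need not be smooth. We can use the fixed points of the scalars instead.

\begin{thm}\label{weak_thm}
For every projective variety $X$ over $\F$ there is a finite group $\M\subset\Hom_{\F}(W_2,W_1)$, with $\dim(W_2)=\dim(X)+2$, such that if $V/\M$ has a $(W_1\rtimes\Gm)$-equivariant resolution then $X$ has a resolution.
\end{thm}

\begin{proof}
A general projection gives a finite birational morphism from $X$ to a hypersurface in $\PP^n$, where $n=\dim(X)+1$. Any resolution of the hypersurface factors through its normalisation, and hence through $X$. We may therefore assume that $X\subset\PP^n$ is defined by an irreducible form $f$. Take $\M$ as in Corollary~\ref{ideal_cor}, with $G$ trivial and $\J$ the ideal of $X$. Note that $X$ is not the hyperplane $x_0=0$, since it misses $\PP^n(\F_p)$.

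By Theorem~\ref{class_thm}, an equivariant resolution of $V/\M$ gives a $\Gm$-equivariant resolution $B\to L$ with $\fb\OO_B$ invertible. Let $A_0$ be the local ring of $L$ at the generic point of $X\subset E$. It is regular of dimension two, with parameters $t$ and $f(1,u)$. By Zariski's factorisation theorem \cite[Theorem~4.1]{Lip}, the regular scheme $B\times_L\Spec A_0$ is obtained from $\Spec A_0$ by finitely many blow-ups of closed points. At least one blow-up occurs, since $\fb A_0=(f(1,u),t^{p-1})$ is not principal.

For $j\ge1$, define
$$T_j:=\Spec\F[u_1,\ldots,u_n,t,s]/(f(1,u)-t^js),$$
and let $A_j$ be its local ring at the prime ideal $(t,s)$. For every $j\ge0$, the ring $A_{j+1}$ is the local ring at a closed point of the blow-up of the closed point of $\Spec A_j$. Hence, for some $j\ge1$, we have $A_j=\OO_{B,Z}$ for a subvariety $Z$ of $B$. The residue field of $A_j$ is $\F(X)$, so $Z\to X$ is projective and birational.

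The birational map from $B$ to $T_j$ is an isomorphism near the generic point of $Z$. It is $\Gm$-equivariant when $u_i$, $t$ and $s$ have weights $0$, $1$ and $-j$. The fixed locus in $T_j$ is given by $t=s=0$. Therefore $Z$ is an irreducible component of the fixed locus $B^{\Gm}$. The fixed locus of a torus acting on a smooth variety is smooth \cite{Ive}, so $Z\to X$ is a resolution.
\end{proof}

\section{Strata of Arbitrary Log Resolutions}\label{strata_sec}

In this section no equivariance is assumed.

\begin{thm}\label{strata_thm}
Let $X\subseteq\PP^n$ be a projective variety, with $n\ge1$. There is an integer $r$ and a group $\M\subset\Hom_{\F}(\F^{n+1},\F^r)$ of order $p^r$, acting freely outside $V^{\M}$, with the following properties. Let $K$ be a purely transcendental extension of $\F$ of transcendence degree $r$. Let $Y\to V/\M$ be any resolution whose exceptional locus lies in an snc divisor $\Delta$. Then
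\begin{itemize}
\item[(i)] $\Delta$ has a stratum $S$ such that $S\times\A^b$ is birational to $X\times\A^r$ for some $b\ge0$;
\item[(ii)] $S$ dominates the singular locus of $V/\M$, its generic fibre $S_0$ is a regular projective variety over $K$, and $S_0\times\PP^b$ is birational over $K$ to $X_K$;
\item[(iii)] if the ideal of the reduced singular locus becomes invertible on $Y$, then $b=0$ and there is a projective birational morphism $S_0\to X_K$.
\end{itemize}
\end{thm}

We will construct a top-degree form with only logarithmic poles on $Y$, together with a valuation along which it has a non-zero residue. The principle that such a valuation must be centred on a stratum comes from the theory of essential skeleta; see Musta\c{t}\u{a} and Nicaise \cite{MN}. We give a direct argument, valid in characteristic $p$.

\subsection*{The Group and the Form}
Let $d=\dim(X)$ and $c=n-d$. Order the coordinates so that $x_0$ does not vanish identically on $X$ and $u_1,\ldots,u_d$ restrict to a separating transcendence basis for $\F(X)$. Choose forms $f_1,\ldots,f_c$ such that the functions $\tau_j:=f_j(1,u)$ are a regular system of parameters for $\OO_{\PP^n,X}$. Put $\tau_0:=x_0$.

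Apply Lemma~\ref{det_lem} to $x_0f_1\cdots f_c$, and let $\Phi_0$ be the block sum of the resulting matrix with ${\rm diag}(x_0,\ldots,x_n)$. Let $r$ be the size of $\Phi_0$. Take $W_1=\F^r$ and
$$\M:=\left\{\Phi_0\cdot(\lambda,\lambda^p,\ldots,\lambda^{p^{r-1}})^T\;\middle|\;\lambda\in\F_{p^r}\right\}.$$
Because of the diagonal block, each non-zero element of $\M$ is an injective linear map. Thus $V^{\M}=W_1$ and $\M$ acts freely outside $W_1$. As $W_1$ has codimension at least two, purity of the branch locus shows that the singular locus of $V/\M$ is the image of $W_1$. Its ideal in $R:=\F[V]^{\M}$ is
$$\fp:=R\cap(x_0,\ldots,x_n)\F[V].$$

A basis for $\F_{p^r}$ over $\F_p$ gives $\Phi=\Phi_0C$, where $C$ is a constant invertible Moore matrix. Hence $D:=\det\Phi$ is a non-zero element of $\fa_{\M}$ which is divisible by $x_0x_1\cdots x_nf_1\cdots f_c$. Regard $y$ as a column vector and define
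$$w:=y^{(p)}-\Phi^{(p)}\Phi^{-1}y.$$
These are the invariants produced by the proof of Lemma~\ref{local_lem} for $A=\F(W_2)$, using the basis $y_1,\ldots,y_r$ for $P$. Thus $\F(Y)=\F(W_2)(w_1,\ldots,w_r)$. Define
\begin{align*}
\eta&:=\dlog\tau_0\wedge\cdots\wedge\dlog\tau_c\wedge\dlog u_1\wedge\cdots\wedge\dlog u_d,\\
\theta&:=\eta\wedge dw_1\wedge\cdots\wedge dw_r.
\end{align*}
Then $\eta$ is a rational form of top degree on $W_2$, and $\theta$ is a rational form of top degree on $Y$.

\begin{lem}\label{form_lem}
The form $\theta$ is a global section of $\omega_Y(\Delta)$.
\end{lem}

\begin{proof}
On $V$ we have $\theta=\pm D^{p-1}\eta\wedge dy_1\wedge\cdots\wedge dy_r$. The form $x_0x_1\cdots x_df_1\cdots f_c\,\eta$ is regular, so $\theta$ is regular on $V$. Since $V\to V/\M$ is \'etale in codimension one, $\theta$ has no pole along a divisor of $Y$ which is not exceptional.

Let $\Gamma$ be any prime divisor on $Y$. The ring $A:=\OO_{Y,\Gamma}\cap\F(W_2)$ is a valuation ring containing $\F[W_2]$, so $\fa_{\M}A$ is principal. By Lemma~\ref{local_lem}, we have $A[y]^{\M}=A[w_1',\ldots,w_r']$, with Jacobian determinant $\pm\alpha^{p-1}$ for a generator $\alpha$ of $\fa_{\M}A$. Therefore
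$$\theta=\pm(D/\alpha)^{p-1}\,\eta\wedge dw'_1\wedge\cdots\wedge dw'_r,$$
and $D/\alpha\in A$. The $w_i'$ lie in $\F(Y)$. They are integral over $\OO_{Y,\Gamma}$, because the $y_i$ are integral over $R$. Hence they lie in $\OO_{Y,\Gamma}$. Finally, a wedge product of logarithmic differentials of rational functions has at most a simple pole along $\Gamma$. Thus so does $\theta$.
\end{proof}

\subsection*{The Valuation}
Let $z_1,\ldots,z_a$ be a regular system of parameters in a regular local ring containing a field. Every non-zero element $g$ of the ring is a finite sum
\begin{equation}\label{exp_eq}
g=\sum_\gamma c_\gamma z^\gamma,\qquad\text{with distinct exponents $\gamma$ and units $c_\gamma$.}
\end{equation}
To see this, expand $g$ as a power series in the completion, and take the monomials which are minimal for divisibility among those occurring. By faithful flatness, $g$ lies in the ideal they generate in the original ring. Minimality forces the coefficients to be units. Sending $g$ to the lexicographically least $\gamma$ defines a valuation with the same residue field as the ring.

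Apply this to the local ring of $L$ along $X\subseteq E$, with parameters $\tau_0,\ldots,\tau_c$. We get a valuation $\nu$ of $\F(W_2)$ with value group $\Z^{c+1}$ and residue field $\F(X)$. Extend $\nu$ to $\F(V)$ by giving a polynomial in $y$ the least value of its coefficients. The residue field becomes $\F(X)(y_1,\ldots,y_r)$.

The entries of $\Phi^{(p)}\Phi^{-1}$ are homogeneous of degree $p-1>0$, so they have positive value. Hence $w_i$ has residue $y_i^p$. These residues are algebraically independent over $\F(X)$. It follows that the restriction of $\nu$ to $\F(Y)$ is the lexicographic valuation of the local ring $\OO$ of $L\times\Spec\F[w]$ along $X\times\Spec\F[w]$, again with parameters $\tau_0,\ldots,\tau_c$. Write $\OO_\nu\subset\F(Y)$ for its valuation ring. The residue field is
$$\kappa=K(X),\qquad\text{where}\quad K:=\F(y_1^p,\ldots,y_r^p).$$

Let $v_1,\ldots,v_{d+r}$ denote the list $u_1,\ldots,u_d,w_1,\ldots,w_r$. The $d\tau_j$ and $dv_l$ form a basis for $\Omega_{\OO/\F}$, so the derivations
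$$\delta_j:=\tau_j\,\partial/\partial\tau_j,\qquad\partial_l:=\partial/\partial v_l$$
preserve $\OO$ and each ideal $\tau^\gamma\OO$. By \eqref{exp_eq}, we have $\delta_j(g)/g\in\OO_\nu$ and $\partial_l(g)/g\in\OO_\nu$ for every non-zero $g\in\OO$, and hence for every non-zero $g\in\F(Y)$. In particular, these derivations preserve $\OO_\nu$ and its maximal ideal. On $\kappa$, each $\delta_j$ induces zero and the $\partial_l$ induce a basis for the $\F$-derivations.

\begin{proof}[Proof of Theorem~\ref{strata_thm}]
Since $R\subset\OO_\nu$ and $Y\to V/\M$ is proper, $\nu$ has a centre $\xi\in Y$. Let $z_1,\ldots,z_a$ be local equations for the components of $\Delta$ through $\xi$. Extend them to elements $z_1,\ldots,z_N$ of $\OO_{Y,\xi}$ whose differentials form a basis for $\Omega_{Y,\xi}$; here $N=(c+1)+(d+r)$. By Lemma~\ref{form_lem},
$$\theta=h\,\dlog z_1\wedge\cdots\wedge\dlog z_a\wedge dz_{a+1}\wedge\cdots\wedge dz_N,\qquad h\in\OO_{Y,\xi}.$$
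Let $\Theta$ be the $N\times N$ matrix whose rows record the values of these $1$-forms on the derivations $\delta_j$ and $\partial_l$. Its entries lie in $\OO_\nu$. From the definition of $\theta$ we get $h\det\Theta=(u_1\cdots u_d)^{-1}$, which is a unit. Hence the reduction $\overline\Theta$ is invertible over $\kappa$.

Consider the $c+1$ columns of $\overline\Theta$ belonging to the $\delta_j$. For $i>a$, row $i$ is zero in these columns. For $i\le a$, the function $z_i$ is $\tau^{\nu(z_i)}$ times a unit of $\OO_\nu$, so this part of row $i$ is $\nu(z_i)$ reduced modulo $p$. Therefore the homomorphism $\Z^a\to\Z^{c+1}$ given by $\gamma\mapsto\nu(z^\gamma)$ has rank $c+1$. Its kernel is a direct summand of $\Z^a$ of rank $b:=a-c-1$. Let $s_1,\ldots,s_b\in\kappa$ be the residues of the Laurent monomials corresponding to a basis for the kernel.

Extending this basis to a basis for $\Z^a$ gives row operations which put $\overline\Theta$ in block triangular form. The invertibility of the second diagonal block says that
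$$\dlog s_1,\ldots,\dlog s_b,\ d\overline z_{a+1},\ldots,d\overline z_N$$
form a basis for $\Omega_{\kappa/\F}$. Thus $s_1,\ldots,s_b,\overline z_{a+1},\ldots,\overline z_N$ are algebraically independent over $\F$. In particular, the closure of $\xi$ has dimension at least $N-a$. It lies in $a$ components of $\Delta$, so it is a stratum $S$ of dimension $N-a$. Consequently $z_1,\ldots,z_a$ is a regular system of parameters for $\OO_{Y,\xi}$, and the $s_i$ are algebraically independent over $\F(S)$.

Write a non-zero $g\in\OO_{Y,\xi}$ as in \eqref{exp_eq}, and let $z^\gamma$ be a monomial of least value in the sum. The residue of $g/z^\gamma$ is a non-zero Laurent polynomial in the $s_i$ with coefficients in $\F(S)$. Applying this to the numerator and denominator of a unit of $\OO_\nu$ gives
$$K(X)=\kappa=\F(S)(s_1,\ldots,s_b).$$
This proves (i).

The residue of $g\in R$ is obtained by setting $x_0=\cdots=x_n=0$. Hence $\xi$ lies over $\fp$, and $S$ dominates the singular locus. Let $K_0$ be the field of fractions of $R/\fp$. Then $K_0\subseteq\F(y)\cap\kappa=K$, and this extension is finite because $\F[y]$ is finite over $R/\fp$. The field $\F(S)$ contains $K_0$ and is algebraically closed in its purely transcendental extension $\kappa$. Therefore $K\subseteq\F(S)$.

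The generic fibre $S_0$ is projective over $K_0$, and it is regular because $S$ is smooth. The elements of $K$ are integral over $K_0$, so by normality they are regular functions on $S_0$. Thus $S_0$ is a regular projective variety over $K$, and the function field of $S_0\times\PP^b$ is $K(X)$. This proves (ii).

Finally, suppose $\fp\OO_Y$ is invertible, and let $\mathcal{L}$ be the line bundle obtained by restricting it to $S_0$. The element $x_0$ has the least value among the elements of $\fp$, so it generates $\fp\OO_{Y,\xi}$. Take $g\in\fp$, and let $\sum_ig_i(y)x_i$ be its part of degree one in $x$. The residue of $g/x_0$ is $\sum_ig_i(y)\overline u_i$, where $u_0=1$. This residue lies in $K(X)$. Applying a $K$-linear projection $\F(y)\to K$ to the second factor of
$$\F(X)(y)=K(X)\otimes_K\F(y)$$
shows that it is a $K$-linear combination of $\overline u_0,\ldots,\overline u_n$. Hence the section of $\mathcal{L}$ defined by $g$ is a $K$-linear combination of those defined by $x_0,\ldots,x_n$.

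These $n+1$ sections therefore generate $\mathcal{L}$. They define a morphism $S_0\to\PP^n_K$, given at the generic point by $(1:\overline u_1:\cdots:\overline u_n)$, whose image is $X_K$. The field $\F(S)$ now contains $K$ and all of the $\overline u_i$, so it equals $K(X)$. Thus $b=0$ and the morphism is birational, which proves (iii).
\end{proof}

\begin{exam}
Let $X$ be an abelian variety of positive dimension. A rational map from a smooth variety to an abelian variety is a morphism, and it is constant on affine spaces. By Theorem~\ref{strata_thm}(i), there is a linear representation of an elementary abelian $p$-group such that every log resolution of the quotient has a stratum with a dominant morphism to $X$. By contrast, the quotient of a representation by an abelian group of order prime to $p$ is toric, and has a log resolution in which every stratum is rational.
\end{exam}

\begin{rem}
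The field $K$ is imperfect, and we do not claim that $S_0$ is smooth over $K$. This is why Theorem~\ref{strata_thm} gives a resolution of $X_K$, whereas Theorems~\ref{equiv_thm} and~\ref{weak_thm}, which use the translations, give a resolution of $X$ itself.
\end{rem}

\end{document}
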